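\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hm}{\mathcal{H}}

\begin{document}

\title{The dimension of every level set of the generic continuous map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact metric space. Balka, Buczolich and Elekes, and later Balka, found the largest dimension of a level set of the generic continuous map $f\colon K\to\R^n$, and described all level sets when $K$ is homogeneous. We determine the Hausdorff, packing and topological dimension of \emph{every} level set for \emph{every} $K$. At all but at most $n$ of its points, the local dimension of a level set equals a function $\delta$ that depends only on $K$. The dimension of the whole level set is the $(n+1)$st largest value of $\delta$ on it. The number $n$ is sharp.

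This follows from a transfer principle: off at most $n$ points, every level set locally has any prescribed property of the generic zero set. We deduce a description of the level sets for all $\sigma$-ideals satisfying a mild measurability condition. We also show that, for a given gauge function, every level set has zero or non-$\sigma$-finite Hausdorff measure.

Finally, we answer two questions. On the attractor of an injective iterated function system there are always infinitely many level sets of maximal dimension, and there may be only countably many. If $\dim_t K\geq n\geq 2$, then $\partial f(K)$ has packing dimension $n$ and non-$\sigma$-finite $\Hm^{n-1}$ measure.
\end{abstract}

\maketitle

\section{Introduction}

We start with the quantity that governs the level sets of generic maps. Let $\dim_t$, $\dim_H$ and $\dim_P$ be the topological, Hausdorff and packing dimension, each equal to $-1$ on the empty set. Throughout the paper $\dim_*$ is any one of these, $n$ is a positive integer, and $K$ is a non-empty compact metric space. We write $C_n(K)$ for the Banach space of continuous maps $K\to\R^n$, and `generic' refers to Baire category.

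\begin{definition}[Balka \cite{Ba2}]
For a compact metric space $A$ let
\[
d^n_*(A)=\inf\{\dim_*(A\setminus F): F\subseteq A \textrm{ is $\sigma$-compact and } \dim_t F<n\}.
\]
\end{definition}

One has $d^1_H(A)=\dim_{tH}A-1$, where $\dim_{tH}$ is the topological Hausdorff dimension of Balka, Buczolich and Elekes \cite{BBE1}; see \cite{Ba1,Ba2}. The next theorem was proved in \cite{BBE1} for $n=1$ and the Hausdorff dimension, in \cite{Ba1} for all $n$, and in \cite{Ba2} for all three dimensions.

\begin{theorem}\label{t:old}
If $\dim_t K\geq n$ then for the generic $f\in C_n(K)$
\begin{enumerate}[(i)]
\item $\dim_* f^{-1}(y)\leq d^n_*(K)$ for all $y\in\R^n$,
\item for each $s<d^n_*(K)$ the inequality $\dim_* f^{-1}(y)\geq s$ holds on a non-empty open set of levels $y$.
\end{enumerate}
\end{theorem}

Balka, Buczolich and Elekes \cite{BBE2} refined this for $n=1$ and $\dim_H$. They showed that the bound in (i) is attained, possibly at a single level. They proved that it is attained at the generic $y\in f(K)$ iff $K$ is homogeneous for $\dim_{tH}$. For weakly self-similar $K$ they proved that it is attained at every $y\in\inter f(K)$, extending Kirchheim's theorem on cubes \cite{Ki}.

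The strongest results known to us are those of Balka \cite{Ba2}. He proved attainment for all $n$ and all three dimensions. For $d^n_*(K)>0$ he showed that the bound is attained at every $y\in\inter f(K)$ iff each open $U\subseteq K$ satisfies $d^n_*(U)=d^n_*(K)$ or $\dim_t U<n$.

These theorems concern the level sets of largest dimension. Our main goal is to compute the dimension of each level set, with no assumption on $K$.

\begin{definition}
For $x\in Z\subseteq K$ let $\dim_*(Z,x)=\lim_{r\to0+}\dim_*(Z\cap B(x,r))$. For $x\in K$ let
\[
\delta(x)=\max\Big\{0,\ \lim_{r\to0+}d^n_*(B(x,r))\Big\}.
\]
\end{definition}

\begin{theorem}[Main Theorem]\label{t:main}
For the generic $f\in C_n(K)$ the following hold for every $y\in f(K)$.
\begin{enumerate}[(i)]
\item $\dim_*(f^{-1}(y),x)=\delta(x)$ for all but at most $n$ points $x\in f^{-1}(y)$.
\item With the convention $\sup\emptyset=0$,
\begin{align*}
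\dim_* f^{-1}(y)&=\sup\big\{s>0: y\in\inter f(\{\delta\geq s\})\big\}\\
&=\sup\Big\{\min_{0\leq i\leq n}\delta(x_i): x_0,\dots,x_n\in f^{-1}(y)\textrm{ are distinct}\Big\}.
\end{align*}
\end{enumerate}
In particular, $y\mapsto\dim_* f^{-1}(y)$ is lower semicontinuous on $f(K)$.
\end{theorem}

If $\delta$ is constant, then (ii) gives the theorems on homogeneous spaces quoted above. Part (i) may be seen as a metric version of the theorem of Bruckner and Garg \cite{BG}, according to which the level sets of the generic $f\in C_1([0,1])$ have at most one isolated point. Kato \cite{Ka} studied such topological questions in higher dimensions.

\bigskip

Section 2 contains notation, the known results that we use, and some lemmas. The main inputs from earlier work are Theorems \ref{t:old} and \ref{t:KB}.

In Section 3 we prove the transfer principle on which Sections 4--6 rest. It turns a statement about the generic zero set into a statement about all level sets at once. It applies to arbitrary properties of compact sets.

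In Section 4 we take a $\sigma$-ideal $\I$ of compact sets satisfying a mild measurability condition. We find a compact set $K_\I$ such that, for the generic $f$, the levels $y$ with $f^{-1}(y)\notin\I$ form exactly the set $\inter f(K_\I)$. We derive the Main Theorem and show that the number $n$ in it is sharp.

In Section 5 we compute the generalized Hausdorff measure of every level set. It is either zero or non-$\sigma$-finite.

In Section 6 we determine the cardinality and the Hausdorff dimension of the set of levels of maximal dimension. We then answer \cite[Question 4.6]{BBE2} in the negative: on the attractor of an injective iterated function system there are infinitely many such levels. An example shows that `infinitely many' cannot be improved to `uncountably many'.

In Section 7 we answer in the affirmative the open question of \cite{Ba2} on the size of $\partial f(K)$.

\section{Preliminaries}

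\subsection{Notation and definitions}

Closed and open balls are denoted by $B(x,r)$ and $U(x,r)$, and $\#A$ is the cardinality of $A$. We give $\R^n$ the maximum norm, so its balls are cubes. By Tietze's theorem, a map from a compact subset of $K$ to $\R^n$ extends to $K$ with the same norm. The \emph{zero set} of $g$ is $Z(g)=g^{-1}(0)$. For descriptive set theory we refer to \cite{Ke}, and for dimensions to \cite{F,HW,Ma}.

Let $\Gamma$ be the Polish group of homeomorphisms of $\R^n$, with the topology of locally uniform convergence. If $\phi\in\Gamma$, then $g\mapsto\phi\circ g$ is a homeomorphism of $C_n(K)$.

A point $y$ is a \emph{stable value} of $f\in C_n(K)$ if $y\in g(K)$ for all $g$ in a neighborhood of $f$. Let $I(f)$ be the set of stable values. Since maps can be translated, $\{(f,y):y\in I(f)\}$ is open. Clearly $I(f|_A)\subseteq I(f)\subseteq\inter f(K)$ for compact $A\subseteq K$, and $I(\phi\circ f)=\phi(I(f))$ for $\phi\in\Gamma$.

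A non-empty family $\I$ of compact subsets of $K$ is a \emph{$\sigma$-ideal} if it contains every compact set that can be covered by countably many members of $\I$. The \emph{kernel} of a compact set $A\subseteq K$ is
\[
\ker_\I A=\{x\in A: A\cap B(x,r)\notin\I\textrm{ for all } r>0\}.
\]
We call $\I$ \emph{admissible} if it contains the singletons and belongs to the $\sigma$-algebra generated by the analytic sets in the hyperspace of compact subsets of $K$. The map $g\mapsto Z(g)$ is upper semicontinuous, hence Borel. So if $\I$ is admissible and $A\subseteq K$ is compact, then $\{g\in C_n(A):Z(g)\in\I\}$ has the Baire property.

\subsection{Known results}

For the first theorem see \cite[Theorems VI 1 and VI 2]{HW}.

\begin{theorem}\label{t:HW}
A compact metric space $A$ satisfies $\dim_t A\geq n$ iff some $g\in C_n(A)$ has a stable value. Equivalently, $\dim_t A<n$ iff the open set $\{g:Z(g)=\emptyset\}$ is dense in $C_n(A)$.
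\end{theorem}

The next theorem is stated in \cite[Section 1.2]{Ba2}. Its first half is a consequence of \cite[Theorem 4.6]{Ka}.

\begin{theorem}[Kato, Balka]\label{t:KB}
If $\dim_t K\geq n$ then for the generic $f\in C_n(K)$ we have $\#f^{-1}(y)\leq n$ for all $y\in\partial f(K)$, and $\#f^{-1}(y)=2^{\aleph_0}$ for all $y\in\inter f(K)$.
\end{theorem}

\begin{theorem}[Balka, Farkas, Fraser, Hyde \cite{BFFH}]\label{t:BFFH}
For the generic $f\in C_n(K)$ we have $\dim_H f(K)=\min\{n,\dim_t K\}$.
\end{theorem}

\begin{fact}\label{f:adm}
For $s\geq0$ the family $\I_s$ of compact sets $Z\subseteq K$ with $\dim_* Z\leq s$ is an admissible $\sigma$-ideal.
\end{fact}

Indeed, all three dimensions are countably stable for closed sets. Measurability of $\dim_H$ and $\dim_P$ is due to Mattila and Mauldin \cite{MM}. For $\dim_t$ the family is $G_\delta$, by the covering characterization of dimension.

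\subsection{Technical lemmas}

The first lemma is standard, compare \cite[Corollary 2.8]{BBE2}. We will often use it without comment.

\begin{lemma}\label{l:res}
If $A\subseteq K$ is compact then the restriction map $C_n(K)\to C_n(A)$ is continuous, open and surjective. Hence preimages of meager sets are meager.
\end{lemma}

\begin{lemma}\label{l:ker}
Let $\I$ be a $\sigma$-ideal, let $A$ be compact and let $L=\ker_\I A$. Then $L$ is compact, and $A\setminus L$ is covered by countably many members of $\I$. Moreover, $L=\emptyset$ iff $A\in\I$, and $\ker_\I L=L$. If $\I$ contains the singletons, then $L$ has no isolated points.
\end{lemma}

\begin{proof}
The set $A\setminus L$ is relatively open and Lindel\"of, which gives the first three claims. If $L\cap B(x,r)\in\I$, then $A\cap B(x,r)$ is covered by countably many members of $\I$, so $x\notin L$. This gives the last two claims.
\end{proof}

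\begin{lemma}\label{l:stable}
\begin{enumerate}[(i)]
\item Let $L$ be a compact metric space whose non-empty open subsets all have topological dimension at least $n$. If $S\subseteq L$ is compact and nowhere dense, then $f(S)\subseteq I(f)$ for the generic $f\in C_n(L)$.
\item If $\dim_t K\geq n$ then $I(f)\neq\emptyset$ for the generic $f\in C_n(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The condition is open, so we prove density. Fix $f_0$ and $\eps>0$. Choose finitely many $x_j\in S$ such that the cubes $U(z_j,\eps)$, $z_j=f_0(x_j)$, cover $f_0(S)$. As $L\setminus S$ is dense and has no isolated points, there are pairwise disjoint closed balls $A_j\subseteq L\setminus S$ with $f_0(A_j)\subseteq U(z_j,\eps)$.

By Theorem \ref{t:HW} some $u_j\in C_n(A_j)$ has a stable value. Composing it with an element of $\Gamma$, we may assume
\[
U(z_j,\eps)\subseteq I(u_j)\subseteq u_j(A_j)\subseteq U(z_j,2\eps).
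\]
There is an $f\in B(f_0,3\eps)$ that equals $f_0$ on $S$ and $u_j$ on each $A_j$. It satisfies $f(S)\subseteq I(f)$.

(ii) Apply (i) to the kernel $L$ of $K$ with respect to the $\sigma$-ideal of compact sets of topological dimension less than $n$, and to a singleton $S\subseteq L$.
\end{proof}

\section{Every level set is locally generic}

Composing a map with a homeomorphism of $\R^n$ relabels its level sets but does not change them. We exploit this by taking a generic element of $\Gamma$, in the spirit of the Vaught transform \cite{V}. We combine it with the classical device of $n+1$ shifted grids from dimension theory.

\begin{theorem}\label{t:transfer}
Let $A_0,\dots,A_n\subseteq K$ be pairwise disjoint non-empty compact sets, and let $\mathcal G_i\subseteq C_n(A_i)$ be co-meager. Then for the generic $f\in C_n(K)$ and every $y\in\R^n$ there are $i\in\{0,\dots,n\}$ and $\phi\in\Gamma$ such that
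\[
\phi(y)=0\quad\textrm{and}\quad\phi\circ f|_{A_i}\in\mathcal G_i.
\]
\end{theorem}

\begin{proof}
For open sets $\mathcal U\subseteq C_n(A_i)$ and $V\subseteq\Gamma$ define the open set
\[
W_i(\mathcal U,V)=\{(f,y)\in C_n(K)\times\R^n: \phi\circ f|_{A_i}-\phi(y)\in\mathcal U\textrm{ for some }\phi\in V\}.
\]

\begin{lemma}\label{l:grid}
For $0\leq i\leq n$ let $\mathcal U_i\subseteq C_n(A_i)$ be dense and open, and let $V_i\subseteq\Gamma$ be non-empty and open. Then the generic $f\in C_n(K)$ satisfies $\{f\}\times\R^n\subseteq\bigcup_{i=0}^n W_i(\mathcal U_i,V_i)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:grid}]
With $\R^n$ replaced by a compact cube the condition is open. So it suffices to show that the maps satisfying it form a dense set. Fix $f_0$ and $\eps>0$. Pick $\phi_i\in V_i$. Choose $0<\eta<\eps$ such that $\phi_i\circ\psi\in V_i$ for all $i$ whenever $\psi\in\Gamma$ moves every point by at most $\eta$. Put
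\[
\Lambda_i=\eta\mathbb Z^n+\frac{i\eta}{n+1}(1,\dots,1),\qquad c=\frac12-\frac1{2(n+1)}.
\]
A real number $t$ satisfies $\dist\big(t,\eta\mathbb Z+\frac{i\eta}{n+1}\big)>c\eta$ for at most one $i\in\{0,\dots,n\}$. Each of the $n$ coordinates of a point therefore rules out at most one index, and so
\begin{equation}\label{e:cover}
\R^n=\bigcup_{i=0}^n\bigcup_{z\in\Lambda_i}B(z,c\eta).
\end{equation}

For each $z$ the map $g\mapsto\phi_i\circ g-\phi_i(z)$ is a homeomorphism of $C_n(A_i)$. By Baire's theorem there is a $g_i\in B(f_0|_{A_i},\eps)$ with $\phi_i\circ g_i-\phi_i(z)\in\mathcal U_i$ for all $z\in\Lambda_i$. As $\mathcal U_i$ is open, for each $z\in\Lambda_i$ there is an $r_z>0$ such that
\begin{equation}\label{e:near}
\phi_i\circ g_i-\phi_i(w)\in\mathcal U_i\quad\textrm{for all } w\in B(z,r_z).
\end{equation}
The cubes $B(z,\eta/2)$, $z\in\Lambda_i$, tile $\R^n$. On each of them take a radial homeomorphism that fixes the boundary and maps $B(z,c\eta)$ into $B(z,r_z)$. Together these define a $\psi_i\in\Gamma$ that moves every point by at most $\eta$. Since the $A_i$ are disjoint, there is an $f\in B(f_0,2\eps)$ with $f|_{A_i}=\psi_i^{-1}\circ g_i$ for all $i$.

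Let $y\in\R^n$. By \eqref{e:cover} there are $i$ and $z\in\Lambda_i$ with $y\in B(z,c\eta)$. Then $\phi=\phi_i\circ\psi_i\in V_i$, and \eqref{e:near} gives
\[
\phi\circ f|_{A_i}-\phi(y)=\phi_i\circ g_i-\phi_i(\psi_i(y))\in\mathcal U_i.\qedhere
\]
\end{proof}

We can now prove Theorem \ref{t:transfer}. Choose dense open sets $\mathcal U_{i,k}$ with $\bigcap_k\mathcal U_{i,k}\subseteq\mathcal G_i$, and a countable basis $\mathcal V$ of $\Gamma$ consisting of non-empty sets. The generic $f$ satisfies the conclusion of Lemma \ref{l:grid} for all of the countably many choices $\mathcal U_i=\mathcal U_{i,k_i}$, $V_i\in\mathcal V$.

Fix such an $f$ and any $y$. There is an $i$ such that $(f,y)\in W_i(\mathcal U_{i,k},V)$ for all $k$ and all $V\in\mathcal V$. Otherwise we could choose a failing pair $(k_i,V_i)$ for each $i$, contrary to the choice of $f$. For this $i$ the open sets
\[
\{\phi\in\Gamma:\phi\circ f|_{A_i}-\phi(y)\in\mathcal U_{i,k}\}
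\]
are dense in $\Gamma$, so they have a common element $\phi$. The homeomorphism $\phi-\phi(y)$ is as required.
\end{proof}

\begin{corollary}[Transfer principle]\label{c:transfer}
For $j$ in a countable index set, let $B_j\subseteq K$ be non-empty and compact. Let $\mathcal P_j$ be any family of sets such that $Z(g)\in\mathcal P_j$ for the generic $g\in C_n(B_j)$. Then for the generic $f\in C_n(K)$ and every $y\in\R^n$ there is a set $E_y\subseteq K$ with $\#E_y\leq n$ and the following property. Each $x\in K\setminus E_y$ has a neighborhood $U$ such that
\[
f^{-1}(y)\cap B_j\in\mathcal P_j\quad\textrm{whenever } B_j\subseteq U.
\]
\end{corollary}

\begin{proof}
Call $j$ \emph{bad} for $(f,y)$ if $f^{-1}(y)\cap B_j\notin\mathcal P_j$. If $\phi\in\Gamma$ and $\phi(y)=0$, then $Z(\phi\circ f|_{B_j})=f^{-1}(y)\cap B_j$. Apply Theorem \ref{t:transfer} to every $(n+1)$-tuple of pairwise disjoint sets $B_j$. We find that for the generic $f$ no $y$ has $n+1$ bad indices with pairwise disjoint sets $B_j$.

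Let $E_y$ consist of the points each of whose neighborhoods contains a set $B_j$ with $j$ bad. Since distinct points have disjoint neighborhoods, $\#E_y\leq n$.
\end{proof}

For example, let $\dim_t K<n$, let the $B_j$ be the closures of the members of a countable basis, and let $\mathcal P_j=\{\emptyset\}$. We recover Hurewicz's theorem that all level sets of the generic $f\in C_n(K)$ have at most $n$ points.

\section{Level sets on arbitrary compact spaces}

\begin{definition}
For an admissible $\sigma$-ideal $\I$, let $\I^{(n)}$ be the family of compact sets $A\subseteq K$ such that $Z(g)\in\I$ for the generic $g\in C_n(A)$. Set
\[
K_\I=\ker_{\I^{(n)}}K.
\]
\end{definition}

If $A\notin\I^{(n)}$, then the Baire property shows that $Z(g)\notin\I$ for the generic $g$ in some non-empty open subset of $C_n(A)$. Hence, by Lemma \ref{l:res}, $A\in\I^{(n)}$ iff $Z(g)\cap A\in\I$ for the generic $g\in C_n(K)$. It follows that $\I^{(n)}$ is a $\sigma$-ideal. By Theorem \ref{t:HW} it contains all compact sets of topological dimension less than $n$. Lemma \ref{l:ker} then gives
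\begin{equation}\label{e:dimn}
\dim_t U\geq n\quad\textrm{for every non-empty relatively open } U\subseteq K_\I.
\end{equation}

\begin{theorem}\label{t:ideal}
Fix countably many admissible $\sigma$-ideals on $K$. For the generic $f\in C_n(K)$ and every $y\in\R^n$ there is a set $E_y$ with $\#E_y\leq n$ such that for each of these ideals $\I$
\begin{enumerate}[(i)]
\item the sets $\ker_\I f^{-1}(y)$ and $f^{-1}(y)\cap K_\I$ agree outside $E_y$,
\item $f^{-1}(y)\notin\I\iff\#\big(f^{-1}(y)\cap K_\I\big)>n\iff y\in\inter f(K_\I)$.
\end{enumerate}
\end{theorem}

We need a zero-one law. The idea of inserting scaled copies of a non-meager set of maps comes from the proof of \cite[Theorem 3.6]{BBE2}.

\begin{lemma}\label{l:01}
Let $\I$ be admissible and let $L\subseteq K$ be compact with $\ker_{\I^{(n)}}L=L$. Then the generic $g\in C_n(L)$ satisfies $Z(g)=\emptyset$ or $Z(g)\notin\I$.
\end{lemma}

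\begin{proof}
It suffices to find in each ball $U(g_0,2\eps)$ a non-empty open set whose generic member has this property. If $g_0$ has no zero, then neither have the nearby maps.

Otherwise choose a ball $B$ of $L$, centered at a zero of $g_0$, on which $|g_0|<\eps$. As $B\notin\I^{(n)}$, the set $\mathcal N=\{u\in C_n(B):Z(u)\notin\I\}$ is co-meager in some open ball $\mathcal W$. Multiplication by a positive constant is a homeomorphism of $C_n(B)$ preserving $\mathcal N$, so we may assume $\mathcal W\subseteq U(0,\eps)$. The open set $\{g\in U(g_0,2\eps):g|_B\in\mathcal W\}$ is non-empty by Tietze's theorem. Its generic member satisfies $Z(g|_B)\notin\I$, and hence $Z(g)\notin\I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ideal}]
We apply Corollary \ref{c:transfer} to the following pairs $(B,\mathcal P)$. Here $\I$ runs over the given ideals, and $U$ runs over the non-empty members of a countable basis of $K$.
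\begin{itemize}
\item If $K_\I\cap\cl U=\emptyset$, take $B=\cl U$ and $\mathcal P=\I$. Lemma \ref{l:ker} gives $B\in\I^{(n)}$.
\item If $K_\I\cap U\neq\emptyset$, take $B=\cl(K_\I\cap U)$, and let $\mathcal P$ consist of $\emptyset$ and the compact sets not in $\I$. The $\I^{(n)}$-kernel of $B$ is closed and contains $K_\I\cap U$, so Lemma \ref{l:01} applies to $B$.
\end{itemize}
Let $Z=f^{-1}(y)$ and $x\in Z\setminus E_y$. If $x\notin K_\I$, then $Z\cap\cl U\in\I$ for all small basic $U\ni x$, so $x\notin\ker_\I Z$. If $x\in K_\I$, then for all small basic $U\ni x$ the set $Z\cap\cl(K_\I\cap U)$ contains $x$, and therefore is not in $\I$. So $x\in\ker_\I Z$. This proves (i).

If $Z\in\I$, then $\ker_\I Z=\emptyset$, so $Z\cap K_\I\subseteq E_y$. If $Z\notin\I$, then $\ker_\I Z$ is non-empty and has no isolated points, so $Z\cap K_\I$ is infinite by (i). This is the first equivalence in (ii). The second is trivial if $K_\I=\emptyset$. Otherwise it follows from \eqref{e:dimn} and Theorem \ref{t:KB} applied to $K_\I$.
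\end{proof}

\begin{proof}[Proof of the Main Theorem]
First we check that for $s\geq0$ and compact $A\subseteq K$
\begin{equation}\label{e:Is}
A\in\I_s^{(n)}\iff d^n_*(A)\leq s.
\end{equation}
Both sides hold if $\dim_t A<n$, so assume $\dim_t A\geq n$. Theorem \ref{t:old}(i) gives the implication from right to left. If $A\in\I_s^{(n)}$, then translating by rational vectors shows that the generic $g\in C_n(A)$ has $\dim_* g^{-1}(q)\leq s$ for all $q\in\mathbb Q^n$. Theorem \ref{t:old}(ii) then gives $d^n_*(A)\leq s$.

Write $K_s=K_{\I_s}$. By \eqref{e:Is},
\begin{equation}\label{e:Ks}
\{\delta>s\}\subseteq K_s\subseteq\{\delta\geq s\}.
\end{equation}
Similarly, for compact $Z$ we have
\[
\{x\in Z:\dim_*(Z,x)>s\}\subseteq\ker_{\I_s}Z\subseteq\{x\in Z:\dim_*(Z,x)\geq s\}.
\]
Apply Theorem \ref{t:ideal} to the ideals $\I_s$ with $s\geq0$ rational, and let $Z=f^{-1}(y)$. If $x\in Z\setminus E_y$, then $x\in K_s$ iff $x\in\ker_{\I_s}Z$, for all these $s$. Hence the non-negative quantities $\delta(x)$ and $\dim_*(Z,x)$ coincide, which is (i). Moreover, for rational $s\geq0$,
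\begin{equation}\label{e:level}
\dim_* f^{-1}(y)>s\iff\#\big(f^{-1}(y)\cap K_s\big)>n\iff y\in\inter f(K_s).
\end{equation}
Together with \eqref{e:Ks} this yields (ii) and the lower semicontinuity.
\end{proof}

The next example shows that in neither part of the Main Theorem can the number $n$ of discarded points be lowered.

\begin{example}
Let $K$ be the disjoint union of the boxes
\[
Q_i=\{z\in[-3,3]^n:z_i\leq0\}\times[0,1],\qquad 1\leq i\leq n.
\]
The addition theorem for $\dim_t$ gives $\delta\geq1$ everywhere. Let $f_0(z,t)=z$ on each box, and let $\|f-f_0\|<1/2$. By Brouwer's theorem $\inter f(Q_i)$ contains the face $\{y_i=-1\}$ of $[-1,1]^n$, while $f(Q_i)$ misses the opposite face. So $\partial f(Q_i)$ separates these faces, and there is a point $y\in\bigcap_{i=1}^n\partial f(Q_i)$ by \cite[IV 1 D]{HW}. For the generic such $f$, Theorem \ref{t:KB} shows that $f^{-1}(y)$ is finite. It has at least $n$ points, one in each $Q_i$, and its dimension is $0$.
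\end{example}

The box dimensions are not countably stable, so Theorem \ref{t:ideal} does not apply to them.

\begin{question}
What are the upper and lower box dimensions of all level sets of the generic $f\in C_n(K)$?
\end{question}

\section{The Hausdorff measure of the level sets}

Let $h\colon[0,\infty)\to[0,\infty)$ be a \emph{gauge function}, by which we mean that $h$ is non-decreasing, right-continuous and vanishes exactly at $0$. Let $\Hm^h$ be the corresponding Hausdorff measure, and let
\[
\mu(A)=\inf\Big\{\sum_i h(\diam A_i):A\subseteq\bigcup_{i=1}^\infty A_i\Big\}
\]
be the Hausdorff content. The two have the same null sets. By right-continuity, $\mu(A)$ is the infimum of $\mu(U)$ over the open sets $U\supseteq A$. Therefore null sets have null $G_\delta$ hulls, and $\mu$ is upper semicontinuous on compact sets.

\begin{theorem}\label{t:measure}
Let $K^h$ be the set of those $x\in K$ for which no ball $B(x,r)$ is the union of an $\Hm^h$-null set and a set of topological dimension less than $n$. For the generic $f\in C_n(K)$
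\begin{enumerate}[(i)]
\item $\Hm^h(f^{-1}(y))=0$ for every $y\notin\inter f(K^h)$,
\item $\Hm^h$ is not $\sigma$-finite on $f^{-1}(y)$ for any $y\in\inter f(K^h)$.
\end{enumerate}
\end{theorem}

For cubes compare \cite{Ki}. For packing measures on homogeneous spaces, a statement like (ii) was proved in \cite{Ba2}. We first treat the zero set.

\begin{lemma}\label{l:split}
Let $A$ be a compact metric space. For the generic $g\in C_n(A)$ the set $Z(g)$ is either $\Hm^h$-null or of non-$\sigma$-finite $\Hm^h$ measure.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the countable family generated, under finite unions and intersections, by $A$ and the closures of the members of a countable basis. For rational $c>0$ and compact $B\subseteq A$ consider the closed set
\[
\mathcal F_c(B)=\{g\in C_n(A):\mu(Z(g)\cap B)\geq c\}.
\]
For $B\in\mathcal A$ let $\mathcal S_c(B)$ be the union of the open sets $\inter\mathcal F_c(B_0)\cap\inter\mathcal F_c(B_1)$, taken over all disjoint $B_0,B_1\in\mathcal A$ contained in $B$. We claim that $\mathcal S_c(B)$ is dense in $\inter\mathcal F_c(B)$.

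Suppose $U(g,2\eps)\subseteq\mathcal F_c(B)$. Take $z_0,z_1\in B(0,\eps)$ with $|z_0-z_1|=\eps$, and a continuous $v\colon\R^n\to B(0,\eps)$ equal to $z_j$ on $B(z_j,\eps/3)$. Put
\[
g'=g-v\circ g,\qquad B_j=B\cap g^{-1}(B(z_j,\eps/3))\quad(j=0,1).
\]
If $\|u\|<\eps/3$, then $g-z_j+u\in\mathcal F_c(B)$. All zeros of this map in $B$ lie in $B_j$, where it coincides with $g'+u$. Hence $g'\in\inter\mathcal F_c(B_j)$ for $j=0,1$. The disjoint compact sets $B_0,B_1$ can be enlarged to disjoint members of $\mathcal A$ inside $B$. So $g'\in\mathcal S_c(B)$, and $\|g'-g\|\leq\eps$. This proves the claim.

Thus all the sets $\mathcal F_c(B)\setminus\mathcal S_c(B)$ are nowhere dense. Let $g$ avoid them, and suppose that $Z(g)$ is not null. Then $g\in\mathcal F_c(A)$ for some $c$. By induction we obtain sets $B_\sigma\in\mathcal A$, indexed by the finite binary words, such that $g\in\mathcal F_c(B_\sigma)$ and $B_{\sigma0},B_{\sigma1}$ are disjoint subsets of $B_\sigma$. Intersecting along infinite branches gives continuum many disjoint compact subsets of $Z(g)$. By upper semicontinuity each has content at least $c$, so $Z(g)$ is not of $\sigma$-finite measure.
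\end{proof}

\begin{proof}[Proof of Theorem \ref{t:measure}]
The compact null sets form a $G_\delta$, hence admissible, $\sigma$-ideal $\I$. We show that $A\in\I^{(n)}$ iff $A=N\cup F$ with $N$ null and $\dim_t F<n$.

Given such a decomposition, we may enlarge $N$ to a null $G_\delta$ set and so assume that $F$ is $\sigma$-compact. By Theorem \ref{t:HW} the generic $g\in C_n(A)$ has no zero in $F$, so $A\in\I^{(n)}$.

Conversely, let $A\in\I^{(n)}$. Take a dense sequence $g_k\in C_n(A)$ with null zero sets, and a null $G_\delta$ set $N\subseteq A$ containing all of these. If $C\subseteq A\setminus N$ is compact, then the maps $g_k|_C$ are dense in $C_n(C)$ and have no zeros, so $\dim_t C<n$. The sum theorem gives $\dim_t(A\setminus N)<n$.

Therefore $K^h=K_\I$. By Theorem \ref{t:ideal}, for the generic $f$ the set $f^{-1}(y)$ has positive measure iff $y\in\inter f(K^h)$. Now apply Corollary \ref{c:transfer} to the closures of the basic open sets, with the property given by Lemma \ref{l:split}. For every $y$ the set $f^{-1}(y)\setminus E_y$ is then covered by countably many subsets of $f^{-1}(y)$, each of them null or of non-$\sigma$-finite measure. If $f^{-1}(y)$ is not null, one of them must be of the second kind.
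\end{proof}

\section{Level sets of maximal dimension}

Let $d=d^n_*(K)$, and define
\[
\supp K=\{x\in K:\delta(x)=d\},\qquad M(f)=\{y\in\R^n:\dim_* f^{-1}(y)=d\}.
\]
If $d=0$, then $M(f)=f(K)$ has non-empty interior for the generic $f$, by Theorem \ref{t:old}. So we assume $d>0$. For $n=1$ and $\dim_H$ our $\supp K$ is the set introduced in \cite{BBE2}. It was shown there that $f(x)\in M(f)$ for a fixed $x\in\supp K$ and the generic $f$.

\begin{theorem}\label{t:max}
Let $d>0$ and $S=\supp K$. For the generic $f\in C_n(K)$ we have $\inter f(S)\subseteq M(f)\subseteq f(S)$, and $M(f)=f(S)$ if $\dim_t S<n$. Furthermore,
\[
\#M(f)=\#S\qquad\textrm{and}\qquad\dim_H M(f)=\min\{n,\dim_t S\}.
\]
In particular, the level set of maximal dimension is unique iff $S$ is a singleton.
\end{theorem}

\begin{proof}
Let $s$ run over the rationals in $[0,d)$. By \eqref{e:Is} and \eqref{e:Ks} the compact sets $K_s$ are non-empty and decrease to $S$. By \eqref{e:level}, for the generic $f$,
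\[
M(f)=\bigcap_s\inter f(K_s).
\]
This contains $\inter f(S)$, and it is contained in $\bigcap_s f(K_s)=f(S)$.

If $\dim_t S\geq n$, then $M(f)$ has non-empty interior by Lemma \ref{l:stable}(ii), and both formulas follow.

If $\dim_t S<n$, then $S$ is nowhere dense in each $K_s$ by \eqref{e:dimn}. Lemma \ref{l:stable}(i) gives $f(S)\subseteq\inter f(K_s)$ for all $s$, so $M(f)=f(S)$. The dimension formula now follows from Theorem \ref{t:BFFH}. The generic $f$ is at most $n$-to-one on $S$ by Hurewicz's theorem, and it is one-to-one on $S$ if $S$ is finite. Hence $\#f(S)=\#S$.
\end{proof}

In \cite[Theorem 4.5]{BBE2} an attractor of an iterated function system is constructed on which the generic function has a unique level set of maximal Hausdorff dimension. Question 4.6 of that paper asks whether the contractions can be injective. They cannot.

\begin{theorem}\label{t:ifs}
Let $K=\bigcup_{i=1}^m\Psi_i(K)$, where the $\Psi_i\colon K\to K$ are injective contractions, and let $\dim_t K\geq n$. Then the generic $f\in C_n(K)$ has infinitely many level sets of dimension $d^n_*(K)$.
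\end{theorem}

\begin{proof}
We may assume $d>0$. By Theorem \ref{t:max} we have to show that $S=\supp K$ is infinite.

Each $\Psi_i$ is a Lipschitz homeomorphism onto its image, so $d^n_*(\Psi_i(A))\leq d^n_*(A)$ for compact $A$. For $s\geq0$ the set $K\setminus K_s$ is covered by countably many members of $\I_s^{(n)}$. By \eqref{e:Is}, so is each $\Psi_i(K\setminus K_s)$, and hence so is the open set $K\setminus\bigcup_i\Psi_i(K_s)$. This open set therefore misses $K_s$, that is,
\begin{equation}\label{e:sub}
K_s\subseteq\bigcup_{i=1}^m\Psi_i(K_s).
\end{equation}

Suppose that $S$ is finite. Choose $\eta>0$ such that distinct points of $S\cup\bigcup_i\Psi_i(S)$ are more than $2\eta$ apart. Then choose $s\in[0,d)$ with
\[
\rho=\max_{x\in K_s}\dist(x,S)<\eta.
\]
Let $\lambda<1$ be a common Lipschitz constant of the $\Psi_i$, and let $x\in K_s$. By \eqref{e:sub} we can write $x=\Psi_i(x')$ with $x'\in K_s$. Let $a,a'\in S$ be nearest to $x$ and $x'$, respectively. The point $x$ is within $\rho$ of $a$ and within $\lambda\rho$ of $\Psi_i(a')$. Hence $\Psi_i(a')=a$, and so $\dist(x,S)\leq\lambda\rho$. This shows $\rho\leq\lambda\rho$, so $K_s=S$ is finite, contradicting \eqref{e:dimn}.
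\end{proof}

Theorem \ref{t:ifs} is best possible.

\begin{theorem}\label{t:countable}
There is an attractor $K$ of an injective iterated function system such that the generic $f\in C_1(K)$ has exactly $\aleph_0$ level sets of Hausdorff dimension $\dim_{tH}K-1$.
\end{theorem}

\begin{proof}
Let $Y$ be the space of binary sequences $y_1y_2\dots$ with the metric $2^{-\min\{i:y_i\neq y'_i\}}$. For $k\geq0$ let $w_k$ be the word $0^{2k+2}1$. Let $Y_k$ consist of all concatenations $v_1w_kv_2w_k\dots$ with $v_i\in\{0,1\}^k$. Then
\[
s_k=\dim_H Y_k=\frac{k}{3k+3}\nearrow\frac13.
\]
Define $\iota_k\colon Y\to Y$ to be the identity on $Y_k$. If $y\notin Y_k$, write $y=vz$, where $v$ is the shortest prefix of $y$ that is not a prefix of any element of $Y_k$, and put
\[
\iota_k(y)=v\,z_1\,0\,z_2\,00\,z_3\,000\dots
\]
The map $\iota_k$ is injective and $1$-Lipschitz. Its image consists of $Y_k$ and countably many sets of Hausdorff dimension zero, so $\dim_H\iota_k(Y)=s_k$.

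Let $\Omega$ consist of a point $o$ and the \emph{layers}
\[
\Omega_k=\{k\}\times[0,2-64^{-k}]\times Y\qquad(k\geq0).
\]
On $\Omega_k$ use $4^{-k}$ times the maximum metric of the last two coordinates. Let each point of $\Omega_k$ have distance $2\cdot4^{-k}$ from $o$ and from all points of later layers. This makes $\Omega$ a compact metric space. Put $p=(0,0,0^\infty)\in\Omega_0$. For $a\in\{0,\dots,63\}$ and $b\in\{0,1\}$ define self-maps of $\Omega$ by
\begin{align*}
\Psi_{a,b}(k,u,y)&=(k+1,\ u+a\,64^{-k-1},\ by), & \Psi_{a,b}(o)&=o,\\
\Phi(k,u,y)&=(0,\ 4^{-k-2}u,\ w_k\iota_k(y)), & \Phi(o)&=p.
\end{align*}
These maps are injective. They are also $\frac14$-Lipschitz; for $\Phi$ and points in different layers use $\Phi(\Omega_k)\subseteq B(p,4^{-k-1})$. Let $K\subseteq\Omega$ be their attractor.

We use the formula $d^1_H([0,1]\times X)=\dim_H X$ for non-empty compact $X$, see \cite{BBE1}. Let $k\geq1$ and $F_k=\{k\}\times[0,1]\times Y_k$. The compositions of $k$ maps $\Psi_{a,b}$ act on $\Omega_0$ as
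\[
(0,u,y)\mapsto(k,\ u+j\,64^{-k},\ vy),
\]
where all $0\leq j<64^k$ and all $v\in\{0,1\}^k$ occur. Since $4^{-k-2}\geq64^{-k}$ and $Y_k=\bigcup_v vw_kY_k$, the images of $\Phi(F_k)$ under these compositions cover $F_k$. So the largest distance from a point of $F_k$ to $K$ is at most a quarter of itself, that is, $F_k\subseteq K$. Hence $d^1_H(K)\geq\sup_k s_k=1/3$.

On the other hand, $\Phi(\Omega)$ consists of $p$ and the compact sets $\Phi(\Omega_j)$. These converge to $p$ and satisfy $d^1_H(\Phi(\Omega_j))\leq s_j$. We have $K\cap\Omega_0\subseteq\Phi(\Omega)$. By induction, the relatively open set $K\cap\Omega_k$ is covered by the finitely many sets $\Psi(\Phi(\Omega))$, where $\Psi$ is a composition of $k$ maps $\Psi_{a,b}$. Countable stability gives $d^1_H(K)=1/3$.

A point $x\in K\cap\Omega_k$ different from the finitely many points $\Psi(p)$ has a neighborhood that is covered by finitely many sets $\Psi(\Phi(\Omega_j))$. So $\delta(x)<1/3$. Thus $\supp K$ is countable, and Theorems \ref{t:max} and \ref{t:ifs} finish the proof.
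\end{proof}

\section{The boundary of the image of the generic continuous map}

If $\delta$ is a positive constant, then $\partial f(K)$ is exactly the set of levels in $f(K)$ at which the dimension drops. Balka \cite{Ba2} proved that $\dim_H\partial f(K)=n-1$ for the generic $f$ whenever $\dim_t K\geq n$. He asked whether the following is true.

\begin{theorem}\label{t:bdry}
Let $\dim_t K\geq n\geq2$. Then for the generic $f\in C_n(K)$ we have $\dim_P\partial f(K)=n$, and $\Hm^{n-1}$ is not $\sigma$-finite on $\partial f(K)$.
\end{theorem}

\begin{proof}
Let $O(f)=\R^n\setminus f(K)$ and
\[
D(f)=\cl I(f)\cap\cl O(f)\subseteq\partial f(K).
\]
Like $I(f)$, the set $O(f)$ has an open graph and satisfies $O(\phi\circ f)=\phi(O(f))$ for $\phi\in\Gamma$. Call a set \emph{mixed} for $f$ if it meets both $I(f)$ and $O(f)$. For a fixed set this is an open condition on $f$.

For $q\in\R^n$, the maps with $q\notin I(f)\cup O(f)$ form the boundary of the closed set $\{f:q\in f(K)\}$. Hence the set $\mathcal D$ of those $f$ for which $I(f)\neq\emptyset$ and $I(f)\cup O(f)\supseteq\mathbb Q^n$ is co-meager, by Lemma \ref{l:stable}(ii). If $f\in\mathcal D$, then $\cl I(f)\cup\cl O(f)=\R^n$, so every connected mixed set meets $D(f)$. In particular $D(f)\neq\emptyset$.

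Since $n\geq2$, any finite tuple of distinct points of an open cube $U$ can be moved to any other such tuple of the same length by a homeomorphism that is the identity outside $U$. An open cube meeting $D(f)$ contains infinitely many points of both $I(f)$ and $O(f)$. This gives the following.

\begin{quote}
$(\ast)$ Let $U$ be an open cube meeting $D(f)$, and let $T_1,\dots,T_m$ be disjoint infinite subsets of $U$. Then there is a $\phi\in\Gamma$, equal to the identity outside $U$, such that every $T_j$ is mixed for $\phi\circ f$.
\end{quote}

\emph{Packing dimension.} Fix a rational open cube $U$ and $k\geq1$. Consider the open set of those $f$ for which, for some $r<1/k$, the cube $U$ contains at least $r^{-n+1/k}$ mixed cubes of side $r$ at mutual distances at least $r$. This set is dense among the maps for which $U$ is mixed. Indeed, let $f\in\mathcal D$ be such a map, and take an arbitrarily small open cube $U'\subseteq U$ meeting $D(f)$. For small $r$ there is room in $U'$ for the required number of cubes, and $(\ast)$ makes them mixed.

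Therefore, for the generic $f$, the set $D(f)\cap U$ has upper box dimension $n$ whenever $U$ is a rational open cube meeting $D(f)$. As $D(f)$ is non-empty and compact, this implies $\dim_P D(f)=n$, see \cite[Chapter 3]{F}.

\emph{Hausdorff measure.} Write $\R^n=\R^{n-1}\times\R$. Fix a rational closed cube $Q\subseteq\R^{n-1}$ and rationals $a<b$. Let $\mathcal M(Q,a,b)$ be the open set of those $f$ for which one of $Q\times\{a\}$ and $Q\times\{b\}$ lies in $I(f)$ and the other lies in $O(f)$. Let $W_{a,b}(f)$ be the set of those $w\in\R^{n-1}$ for which $[a,b]$ contains disjoint closed intervals $J,J'$ such that $\{w\}\times J$ and $\{w\}\times J'$ are both mixed. The set $\{(f,w):w\in W_{a,b}(f)\}$ is open. So, by inner regularity of the Lebesgue measure $\mathcal L^{n-1}$, the condition
\begin{equation}\label{e:small}
\mathcal L^{n-1}\big(Q\setminus W_{a,b}(f)\big)<1/k
\end{equation}
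is open for each $k\geq1$. We show that it holds on a dense subset of $\mathcal M(Q,a,b)$.

Let $f\in\mathcal M(Q,a,b)\cap\mathcal D$ and $\eps>0$. Divide $Q$ into cubes $Q_j$ of side less than $\eps$, with centers $w_j$. The segment $\{w_j\}\times[a,b]$ contains a point $p_j\in D(f)$. This is not an endpoint, because $D(f)$ misses $I(f)\cup O(f)$. Take open cubes $U_j\subseteq Q_j\times(a,b)$ centered at $p_j$; they are disjoint and have diameter less than $\eps$. Apply $(\ast)$ in each $U_j$ to two disjoint subsegments of $\{w_j\}\times[a,b]$. We obtain a $g\in B(f,\eps)$ such that the open set $W_{a,b}(g)$ contains every $w_j$.

Let $\psi$ be a homeomorphism of $\R^{n-1}$ that is the identity outside the interiors of the $Q_j$, and that expands small cubes around the $w_j$ radially so that $\mathcal L^{n-1}(Q\setminus\psi(W_{a,b}(g)))<1/k$. The map $g'=(\psi\times\mathrm{id})\circ g$ lies in $B(f,2\eps)$, and $W_{a,b}(g')=\psi(W_{a,b}(g))$. So $g'$ satisfies \eqref{e:small}.

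Consequently, for the generic $f$ there is a null set $N\subseteq\R^{n-1}$ such that $Q\setminus W_{a,b}(f)\subseteq N$ for all rational $Q,a,b$ with $f\in\mathcal M(Q,a,b)$. Let $w\notin N$, and let $J$ be a closed interval with $\{w\}\times J$ mixed. As $I(f)$ and $O(f)$ are open, there are rational $Q\ni w$ and $[a,b]\subseteq J$ with $f\in\mathcal M(Q,a,b)$. Hence $\{w\}\times J$ contains two disjoint closed mixed segments. We can iterate this, and every mixed segment meets the compact set $D(f)$. So $\{w\}\times J$ contains continuum many points of $D(f)$.

The line $\{w\}\times\R$ contains a mixed segment whenever $w$ lies in the projection of $I(f)$, which is a non-empty open set. Thus $\partial f(K)\cap(\{w\}\times\R)$ is uncountable for a set of $w$ of positive measure. By \cite[Theorem 7.7]{Ma}, a set of $\sigma$-finite $\Hm^{n-1}$ measure meets almost every such line in a countable set. (A similar last step is used for $f(K)$ in \cite{BFFH}.) Hence $\Hm^{n-1}$ is not $\sigma$-finite on $\partial f(K)$.
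\end{proof}

\end{document}
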